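\documentclass{tac}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Text}[Theorem]{}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{A weak proper homotopy equivalence which is not a proper homotopy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\begin{document}

\maketitle

\begin{abstract}
We construct a contractible, locally compact metric space with a proper self-map which is weakly properly homotopic to the identity and is not a proper homotopy equivalence. This answers negatively a question of Chapman and Siebenmann, in the setting of $\sigma$-compact spaces adopted by Edwards and Hastings. The space can be chosen simply connected at infinity and locally $n$-connected for every $n$. For locally finite complexes we refute the analogous statement for proper $n$-homotopy, for every $n\geq 1$. The question for ordinary proper homotopy of locally finite complexes is left open.
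\end{abstract}

\tableofcontents

\section{Introduction}

T.~A.~Chapman introduced weak proper homotopy in \cite{Ch}, where he identified the shape category of $Z$-sets in the Hilbert cube with the weak proper homotopy category of their complements. A proper homotopy stays away from every compact set near infinity. In a weak proper homotopy, the homotopy may depend on the compact set to be avoided. In their work on boundaries of Hilbert cube manifolds \cite{CS}, Chapman and L.~C.~Siebenmann asked two questions about the resulting notions of equivalence:
\begin{enumerate}
\item Is every weak proper homotopy equivalence a proper homotopy equivalence?
\item Is every weak proper homotopy equivalence weakly properly homotopic to a proper homotopy equivalence?
\end{enumerate}
D.~A.~Edwards and H.~M.~Hastings took up these questions for $\sigma$-compact, locally compact Hausdorff spaces. They answered the second one positively and left the first one open \cite{EH1,EH2}. The corresponding problem for fundamental pro-groups was studied by J.~Dydak and R.~Geoghegan \cite{DG}.

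We show that, in the setting of Edwards and Hastings, the answer to the first question is negative. The obstruction is a homotopy fibre which does not become trivial at infinity. Section 2 shows that this cannot happen for a proper homotopy equivalence. In Section 3 we twist the mapping telescope of a tower by a sequence of self-homotopies, and obtain a proper map weakly properly homotopic to the identity. In Section 4 the exact sequence of the homotopy fibre gives a group-theoretic condition which holds whenever this map is a proper homotopy equivalence. Section 5 contains the counterexamples (Theorem \ref{Main}). One is detected by fundamental groups. The other is simply connected at infinity and locally $n$-connected for every $n$. Section 6 applies the same construction to locally finite complexes (Theorem \ref{Poly}).

The spaces of Section 5 are infinite-dimensional and are not absolute neighbourhood retracts. Chapman and Siebenmann worked with locally compact absolute neighbourhood retracts, and we do not settle the first question for that class. Nor do we settle the related question whether a shape equivalence of compacta is a strong shape equivalence \cite{DS}. For locally finite complexes, we prove that the answer is negative when the homotopies are only required on a skeleton of fixed dimension.

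The finite stages of our spaces are familiar: they are Salvetti complexes of right-angled Artin groups \cite{CD} and, more generally, polyhedral products of spheres \cite{BBCG}. The use of Thompson's group to separate free from pointed homotopy goes back to the unsplittable homotopy idempotents of Dydak and Minc \cite{Dy} and of Freyd and Heller \cite{FH}.

\medskip

Throughout, $I=[0,1]$. The concatenation $\alpha\cdot\beta$ of two paths runs first through $\alpha$, and $\overline\alpha$ is the reverse of $\alpha$. Accordingly, groups of homeomorphisms act on the right. Other maps are composed in the usual order.

\section{Preliminaries on proper maps and homotopy fibres}

In this section, $X$ and $Y$ are $\sigma$-compact, locally compact Hausdorff spaces. A neighbourhood of infinity is a subset containing the complement of a compact set.

\begin{Definition}{\rm
Two proper maps $f,g\colon X\to Y$ are:
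\begin{enumerate}
\item properly homotopic if they are joined by a homotopy $X\times I\to Y$ which is a proper map,
\item weakly properly homotopic if, for each neighbourhood of infinity $V\subset Y$, there are a neighbourhood of infinity $U\subset X$ and a homotopy $H\colon X\times I\to Y$ from $f$ to $g$ such that $H(U\times I)\subset V$.
\end{enumerate}
A (weak) proper homotopy equivalence is a proper map having a proper inverse up to (weak) proper homotopy.
}\end{Definition}

In particular, a proper self-map weakly properly homotopic to the identity is a weak proper homotopy equivalence.

\begin{Text}\label{Exact}{\rm
Let $\varphi\colon E\to E'$ be a map of spaces, $x\in E$ and $y=\varphi(x)$. The homotopy fibre $\mathrm{Fib}_y(\varphi)$ is the space of pairs $(x',\gamma)$, where $x'\in E$ and $\gamma$ is a path from $\varphi(x')$ to $y$. We shall use the following portion of its exact sequence, whose form for groupoids is due to Gabriel and Zisman \cite{GZ} and to Brown \cite{Br}:
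$$\pi_1(E,x)\xrightarrow{\ \varphi_*\ }\pi_1(E',y)\xrightarrow{\ D\ }\pi_0(\mathrm{Fib}_y(\varphi)),\qquad D[\gamma]=[(x,\gamma)].$$
Exactness means that $[\gamma]$ is in the image of $\varphi_*$ if and only if $(x,\gamma)$ and $(x,\mathrm{const})$ lie in the same path component.
}\end{Text}

\begin{Text}{\rm
We need all the homotopy fibres at once. Given $f\colon X\to Y$ and subsets $U\subset X$, $V\subset Y$ with $f(U)\subset V$, put
$$N(U,V)=\{(x,\gamma)\in U\times V^I \mid \gamma(0)=f(x)\},\qquad p\colon N(U,V)\to V,\quad p(x,\gamma)=\gamma(1).$$
A homotopy of maps into $N(U,V)$ is vertical if its composite with $p$ is stationary.
}\end{Text}

\begin{Lemma}\label{Fibre}
Let $f\colon X\to Y$ be a proper homotopy equivalence, and let $U,V$ be neighbourhoods of infinity with $f(U)\subset V$. There are neighbourhoods of infinity $U'\subset U$ and $V'\subset V$, with $f(U')\subset V'$, such that the inclusion $N(U',V')\to N(U,V)$ is vertically homotopic to a map which factors through $p$.
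\end{Lemma}

\begin{proof}
Let $g$ be a proper homotopy inverse of $f$. Choose proper homotopies $H$ and $K$, where $H_x$ is a path from $gf(x)$ to $x$ and $K_y$ is a path from $fg(y)$ to $y$. By properness we can choose successively neighbourhoods of infinity $V_1\subset V$, $V'\subset V_1$ and $U'\subset U$ such that
$$g(V_1)\subset U,\qquad K(V_1\times I)\subset V,\qquad K(V'\times I)\subset V_1,$$
$$f(U')\subset V',\qquad H(U'\times I)\subset U\cap f^{-1}(V_1).$$
Take $(x,\gamma)\in N(U',V')$ and put $y=\gamma(1)$. The path
$$\varepsilon=\overline{K_{f(x)}}\cdot fH_x\cdot\gamma$$
goes from $f(x)$ to $y$ and lies in $V_1$. We deform $(x,\gamma)$ inside $N(U,V)$ in three steps. Up to reparametrization of paths, they are the following.

$\bullet$ Move $x$ backwards along $H_x$, and prefix to $\gamma$ the image under $f$ of the portion travelled. We reach $(gf(x),\,fH_x\cdot\gamma)$.

$\bullet$ Insert $K_{f(x)}\cdot\overline{K_{f(x)}}$ at the beginning of the path. We reach $(gf(x),\,K_{f(x)}\cdot\varepsilon)$.

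$\bullet$ Apply the deformation $s\mapsto\big(g\varepsilon(s),\,K_{\varepsilon(s)}\cdot\varepsilon|_{[s,1]}\big)$. It stays in $N(U,V)$ because $\varepsilon$ lies in $V_1$. We reach $(g(y),K_y)$.

Each step is continuous in $(x,\gamma)$ and keeps $y$ fixed, and the final point depends only on $y$.
\end{proof}

\section{Twisted telescopes}

\begin{Definition}{\rm
A twisted tower consists of non-empty spaces $Z_n$, maps $q_n\colon Z_{n+1}\to Z_n$, and homotopies
$$\theta_n\colon Z_{n+2}\times I\to Z_n$$
from $q_nq_{n+1}$ to itself, for $n\geq0$. The $Z_n$ are either all compact metric spaces or all CW complexes. In the second case the $q_n$ and the $\theta_n$ are cellular.
}\end{Definition}

\begin{Text}{\rm
The telescope $W$ of the tower is the union of the cone on $Z_0$ and of the mapping cylinders of the $q_n$. It has a height function $h\colon W\to[-1,\infty)$ with the following level sets. The vertex of the cone has height $-1$. For an integer $n\geq0$ we have $h^{-1}(n)=Z_n$. For $n<t\leq n+1$, the points of height $t$ are the pairs $(z,t)$ with $z\in Z_{n+1}$, and $(z,t)$ tends to $q_n(z)$ as $t$ decreases to $n$. We put
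$$W_c=h^{-1}[c,\infty).$$

If $w\in W$ and $-1\leq s\leq h(w)$, we write $w\dn s$ for the point of height $s$ reached by sliding $w$ down the cylinders and the cone. It depends continuously on $(w,s)$. Sliding contracts $W$ to the vertex, and it is a deformation retraction of $W_c$ onto $Z_c$ for every integer $c\geq0$.

If the $Z_n$ are compact metric spaces, then $W$ is locally compact, separable and metrizable, and $h$ is proper. In that case the $W_c$ form a basis of neighbourhoods of infinity.
}\end{Text}

\begin{Text}\label{Twist}{\rm
We define the twisting map $f\colon W\to W$. If $h(w)\leq1$, put $f(w)=w\dn\min(h(w),0)$. If $h(w)=n+s$, with $n\geq1$ an integer and $s\in I$, put
$$f(w)=\begin{cases} w\dn\max(0,\,n-2+2s) & \text{if } s\leq 1/2,\\[2pt]
\theta_{n-1}(z,\,2s-1)\in Z_{n-1} & \text{if } s\geq1/2 \text{ and } w=(z,n+s).\end{cases}$$
At $s=1/2$ and at $s=1$ the second formula gives $w\dn(n-1)$, because $\theta_{n-1}$ begins and ends at $q_{n-1}q_n$. So the formulas agree on their overlaps and $f$ is continuous. We have
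$$h(f(w))\geq h(w)-2,\qquad f(w)=w\dn\max(0,n-2)\ \text{ for } w\in Z_n .$$
In particular, $f$ is proper when the $Z_n$ are compact metric spaces. It is cellular when they are CW complexes.
}\end{Text}

\begin{Proposition}\label{Weak}
For every integer $c\geq2$ there is a homotopy $W\times I\to W$ from $f$ to the identity which sends $W_c\times I$ into $W_{c-2}$. Hence, if the $Z_n$ are compact metric spaces, $f$ is weakly properly homotopic to the identity.
\end{Proposition}

\begin{proof}
On $W_c$, the homotopy
$$(w,s)\mapsto f\big(w\dn((1-s)h(w)+sc)\big)$$
joins $f$ to the map $w\mapsto f(w\dn c)=w\dn(c-2)$. The homotopy
$$(w,s)\mapsto w\dn\big((1-s)(c-2)+sh(w)\big)$$
joins this last map to the inclusion. Both take their values in $W_{c-2}$. Together with $f$ and the identity, their concatenation defines a map
$$(W\times\partial I)\cup(W_c\times I)\to W.$$
This map is null-homotopic, since $W$ is contractible. The inclusion $W_c\subset W$ is a closed cofibration, since $W_c$ has the collar $Z_c\times[c-\frac12,c]$. Therefore $(W\times\partial I)\cup(W_c\times I)\subset W\times I$ is a cofibration as well. A constant map extends to $W\times I$, and so our map does too.
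\end{proof}

\section{The obstruction}

In this section, $(Z_n,q_n,\theta_n)$ is a twisted tower of compact metric spaces, with telescope $W$ and twisting map $f$.

\begin{Text}\label{Groups}{\rm
Fix a compact metric space $B$ and maps $\sigma_n\colon B\to Z_n$ such that $q_n\sigma_{n+1}=\sigma_n$. Let $G_n$ be the image of the homomorphism
$$\pi_1(\map(B,Z_n),\sigma_n)\to\pi_1(\map(B,Z_0),\sigma_0).$$
We get a decreasing chain of groups $G_0\supset G_1\supset\cdots$. The loop $s\mapsto\theta_n(\sigma_{n+2}(-),s)$ defines an element $\tau_n\in G_n$. We put
$$w_n=\tau_0\tau_1\cdots\tau_n .$$
When $B$ is a point, $G_n$ is the image of $\pi_1(Z_n)$ in $\pi_1(Z_0)$.
}\end{Text}

\begin{Proposition}\label{Obstruction}
If $f$ is a proper homotopy equivalence, then $w_nG_nw_n^{-1}\subset G_1$ for all sufficiently large $n$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{Fibre} to $U=W_1$ and $V=W_0$. Let $n$ be so large that $W_{n+2}\subset U'$ and $W_n\subset V'$. Note that $f\sigma_{n+2}=\sigma_n$. Let $\gamma$ be a loop in $\map(B,Z_n)$ based at $\sigma_n$.

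$\bullet$ The loop $\gamma$ comes from $U$. The pairs $(\sigma_{n+2},\gamma)$ and $(\sigma_{n+2},\mathrm{const})$ define two maps $B\to N(U',V')$, and both have composite $\sigma_n$ with $p$. By Lemma \ref{Fibre} they are vertically homotopic in $N(U,V)$. In other words, they lie in the same path component of the homotopy fibre over $\sigma_n$ of
$$f_*\colon\map(B,U)\to\map(B,V).$$
By \ref{Exact}, there is a loop $\alpha$ in $\map(B,U)$, based at $\sigma_{n+2}$, such that $f\alpha\simeq\gamma$ in $\map(B,V)$.

$\bullet$ Computation of $f\alpha$. Let $r$ be the path $t\mapsto\sigma_{n+2}\dn t$, for $1\leq t\leq n+2$, which goes from $\sigma_1$ to $\sigma_{n+2}$. Since sliding retracts $U$ onto $Z_1$, we have $\alpha\simeq\overline r\cdot\alpha_1\cdot r$ for a loop $\alpha_1$ in $\map(B,Z_1)$. Apply $f$, and then slide $V$ down to $Z_0$. By \ref{Twist}, the portion of $r$ between the heights $j+1$ and $j+2$ becomes a loop representing $\tau_j$. Hence $r$ becomes $w_n$. The loop $\alpha_1$ becomes $q_0\alpha_1$, which represents an element $g_1\in G_1$. So the class of $\gamma$ in $G_0$ is $w_n^{-1}g_1w_n$.

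Every element of $G_n$ is the class of such a loop $\gamma$, and the result follows.
\end{proof}

\section{The counterexamples}

\begin{Text}\label{Product}{\rm
Let $A_0,A_1,\ldots$ be pointed spheres of positive dimension. Consider the compact metrizable spaces
$$P=\Big\{x\in\prod_{i\geq0}A_i \;\Big|\; \text{for every } i,\ x_i=* \text{ or } x_{i+1}=*\Big\},\qquad
P_n=\{x\in P\mid x_i=*\text{ for } i<n\}.$$
Suppose given a compact metric space $B$ and maps $\lambda_i\colon B\times I\to A_i$ which send $B\times\partial I$ to the base point. Put $Z_n=B\times P_n$, let $q_n$ be the inclusion, and let $\sigma_n(b)=(b,*)$. Define
$$\theta_n(b,x,s)=(b,x'),\qquad x'_n=\lambda_n(b,s),\qquad x'_i=x_i\ \text{ for } i\neq n.$$
For $x\in P_{n+2}$ we have $x_i=*$ for all $i\leq n+1$. Hence $x'\in P_n$, and $x'=x$ for $s=0,1$. So we have a twisted tower. We consider two instances of it.
\begin{itemize}
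\item[(A)] $B$ is a point, $A_i=I/\partial I$, and $\lambda_i$ is the quotient map.
\item[(B)] $B=\prod_{i\geq0}S^{k_i}$ with $k_i=2i+2$, $A_i=S^{k_i}\wedge(I/\partial I)$, and $\lambda_i(b,s)=b_i\wedge s$.
\end{itemize}
}\end{Text}

\begin{Theorem}\label{Main}
In both cases the telescope $W$ is a contractible, locally path-connected, locally compact, separable metrizable space with one end. The twisting map $f\colon W\to W$ is weakly properly homotopic to the identity, and it is not a proper homotopy equivalence. In case {\rm(B)}, the space $W$ is moreover simply connected at infinity and locally $n$-connected for every $n$.
\end{Theorem}

The proof rests on the next two lemmas. Write $[B,\Omega P]$ for the group of unbased homotopy classes of maps $B\to\Omega P$. Let $a_i\in[B,\Omega P]$ be the class given by $\lambda_i$ and the inclusion $A_i\subset P$. For $n\geq1$, put
$$c_n=(a_1\cdots a_{n-1})\,a_n\,(a_1\cdots a_{n-1})^{-1}.$$

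\begin{Lemma}\label{Commutator}
In both cases, $a_0$ does not commute with $c_n$, for any $n\geq1$.
\end{Lemma}

\begin{proof}
Let $P^n$ be the projection of $P$ to $A_0\times\cdots\times A_n$. It is a finite complex, with one cell $e_S$ for each subset $S\subset\{0,\ldots,n\}$ not containing two consecutive integers. The closure of $e_S$ is $\prod_{i\in S}A_i$.

We use matrices indexed by $\{0,\ldots,n+1\}$, and write $E_{i,j}$ for the matrix units. We shall construct a commutative ring $R$, elements $\epsilon_i\in R$ with $\epsilon_0\cdots\epsilon_n\neq0$, and a homomorphism
$$\Phi\colon[B,\Omega P]\to\mathrm{GL}_{n+2}(R)\quad\text{ such that }\quad\Phi(a_i)=1+\epsilon_iE_{i,i+1}\ \text{ for } 0\leq i\leq n.$$

$\bullet$ Case (A). The $2$-skeleton of $P^n$ gives the presentation
$$\pi_1(P^n)=\langle a_0,\ldots,a_n\mid a_ia_j=a_ja_i\text{ for }|i-j|\geq2\rangle .$$
The matrices $1+E_{i,i+1}$ satisfy these relations. So we can take $R=\bZ$ and $\epsilon_i=1$, and compose with $\pi_1(P)\to\pi_1(P^n)$.

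$\bullet$ Case (B). We use the theorem of Adams and Hilton \cite{AH}, with rational coefficients. A CW complex with one vertex and no $1$-cells has a chain algebra model whose homology is the Pontryagin algebra of its loop space. The model is a tensor algebra with one generator of degree $\dim e-1$ for each cell $e$ of positive dimension. It is built cell by cell, and it can be built so that the generators belonging to a subcomplex generate a model of that subcomplex.

Let $v_S$ be the generator corresponding to $e_S$, and write $v_i$ for $v_{\{i\}}$. Then $dv_i=0$, and $dv_S$ is a polynomial in the $v_T$ with $T\subset S$. Define a homomorphism of algebras $\phi$ from the model of $P^n$ to rational matrices by
$$\phi(v_i)=E_{i,i+1},\qquad \phi(v_S)=0\ \text{ for }|S|\geq2 .$$
Suppose $|S|\geq2$. The degree of $dv_S$ is $\sum_{i\in S}k_i+|S|-2$, which exceeds $k_i$ for every $i\in S$. So any monomial of $dv_S$ involving only the $v_i$ has length at least two. Its image under $\phi$ is zero, because $E_{i,i+1}E_{j,j+1}=0$ for $i,j\in S$. The other monomials also have image zero. Thus $\phi\, d=0$, and $\phi$ induces a homomorphism of algebras on $H_*(\Omega P^n;\bQ)$.

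Let $B^n=\prod_{i\leq n}S^{k_i}$, viewed as a subspace of $B$, and put
$$R=H^*(B^n;\bQ)=\bQ[\epsilon_0,\ldots,\epsilon_n]/(\epsilon_0^2,\ldots,\epsilon_n^2).$$
A map $B\to\Omega P$ gives a map $B^n\to\Omega P^n$ by restriction and projection. The induced map in homology is an element of $R\otimes H_*(\Omega P^n;\bQ)$. Multiplication of loops corresponds to multiplication in this algebra; no signs occur, since $R$ is concentrated in even degrees.

The adjoint $S^{k_i}\to\Omega A_i$ of the identity of $A_i$ represents a non-zero multiple of $[v_i]$. After rescaling $\epsilon_i$, the class $a_i$ is therefore sent to $1+\epsilon_i\otimes[v_i]$. Applying $\phi$ gives $\Phi$.

$\bullet$ Conclusion. The matrix $\Phi(a_1\cdots a_{n-1})$ has $(j,n)$ entry $\epsilon_j\cdots\epsilon_{n-1}$ for $1\leq j\leq n$, the empty product being $1$. The other entries of its column $n$ vanish. Row $n+1$ of its inverse is that of the identity matrix. It follows that
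$$\Phi(c_n)=1+\sum_{j=1}^n\epsilon_j\cdots\epsilon_n\,E_{j,n+1}.$$
So the $(0,n+1)$ entry of $\Phi(a_0c_n)$ is $\epsilon_0\cdots\epsilon_n\neq0$, whereas the $(0,n+1)$ entry of $\Phi(c_na_0)$ is $0$.
\end{proof}

\begin{Lemma}\label{Connected}
If $\dim A_i>n$ for all $i\geq j$, then $P_j$ is $n$-connected.
\end{Lemma}

\begin{proof}
Let $\varphi\colon S^m\to P_j$ be a map, with $0\leq m\leq n$, and let $\varphi_i\colon S^m\to A_i$ be its coordinates. For $i\geq j$, choose a closed disc in $A_i$ which does not contain $*$. Since $m<\dim A_i$, we can deform $\varphi_i$ to a map which misses a point of this disc, changing only values in the disc and keeping them there. Then contract the complement of the missed point to $*$, keeping $*$ fixed.

Carry out these deformations simultaneously for all $i$. The resulting homotopy is continuous for the product topology. A coordinate equal to $*$ remains equal to $*$, so the homotopy stays in $P_j$. It ends at the constant map.
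\end{proof}

\noindent{\sc Proof of Theorem \ref{Main}.}
By Section 3, $W$ is contractible, locally compact, separable and metrizable, and $f$ is weakly properly homotopic to the identity.

$\bullet$ The map $f$ is not a proper homotopy equivalence. The projection $B\times P\to P$ induces a homomorphism $G_0\to[B,\Omega P]$. It sends $\tau_i$ to $a_i$, and it sends $G_1$ into the image of $[B,\Omega P_1]$. Suppose that $f$ is a proper homotopy equivalence. By Proposition \ref{Obstruction}, for large $n$ the element $w_n\tau_nw_n^{-1}$ belongs to $G_1$. Its image in $[B,\Omega P]$ is $a_0c_na_0^{-1}$, which therefore comes from $[B,\Omega P_1]$.

Let $\rho\colon P\to P$ replace the coordinate $x_0$ by $*$. Since $\rho$ is the identity on $P_1$, it fixes $a_0c_na_0^{-1}$. On the other hand, $\rho_*(a_0)=1$ and $\rho_*(a_i)=a_i$ for $i\geq1$. Hence
$$a_0c_na_0^{-1}=\rho_*(a_0c_na_0^{-1})=c_n ,$$
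which contradicts Lemma \ref{Commutator}.

$\bullet$ Connectivity at infinity. The neighbourhood $W_c$ has the homotopy type of $B\times P_c$. By Lemma \ref{Connected}, this space is path-connected in case (A) and simply connected in case (B).

$\bullet$ Local connectivity. The vertex of the cone has a basis of contractible neighbourhoods. Its complement in $W$ is the subspace
$$\{(b,x,t)\in B\times P\times(-1,\infty)\mid x_i=*\text{ for all } i<t\}.$$
Fix a point $(b,x,t)$ of this subspace and an integer $N>t+1$. Define a neighbourhood $O$ of the point by restricting the height to a small interval around $t$, contained in $(-1,N)$, and the coordinates of index $i\leq N$ to small open discs centred at $b_i$ and $x_i$. We require the disc around $x_i$ to avoid $*$ whenever $x_i\neq*$. As $N$ and the discs vary, these sets $O$ form a basis of neighbourhoods.

Contract each disc to its centre. A coordinate equal to $*$ remains equal to $*$, so we stay in $O$. Then move the height linearly to $t$. This is allowed because the heights permitted at a given point of $P$ form an interval, and this interval now contains $t$. We obtain a deformation retraction of $O$ onto a copy of $B_{>N}\times P_j$. Here $j=N+1$ if $x_N=*$, and $j=N+2$ otherwise; $B_{>N}$ is a point in case (A) and $\prod_{i>N}S^{k_i}$ in case (B).

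By Lemma \ref{Connected}, $O$ is path-connected. In case (B), $O$ is $n$-connected as soon as $N\geq n$. \hfill$\square$

\begin{Text}{\rm
The sets $O$ above contain copies of the spheres $A_i$ for all large $i$. Projection to the $i$-th coordinate shows that these spheres are essential in the complement of the vertex. So $W$ is not locally contractible, and in particular it is not an absolute neighbourhood retract.
}\end{Text}

\section{Locally finite complexes and proper $n$-homotopy}

In this section we replace the compact products of \ref{Product} by CW complexes with finite skeleta.

\begin{Definition}{\rm
Two proper maps between finite-dimensional, locally finite CW complexes are (weakly) properly $n$-homotopic if their restrictions to the $n$-skeleton are (weakly) properly homotopic. A proper $n$-homotopy equivalence is a proper map having a proper inverse up to proper $n$-homotopy.
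}\end{Definition}

Proper $n$-homotopy plays for Menger manifolds the role that proper homotopy plays for Hilbert cube manifolds, see \cite{Chi}. For $n\geq1$, a proper $n$-homotopy equivalence is in particular a proper $1$-homotopy equivalence.

\begin{Text}\label{Thompson}{\rm
Let $F$ be Thompson's group of dyadic piecewise linear homeomorphisms of $I$. We use two facts about it. The elements supported in a dyadic interval form a group isomorphic to $F$, which acts transitively on the dyadic points interior to that interval \cite{CFP}. The group $F$ has an Eilenberg--MacLane complex with one vertex and finitely many cells in each dimension \cite{BG}.

Put $d_j=1-2^{-j}$, let $\xi_j$ be the midpoint of $[d_j,d_{j+1}]$, and let $F_j$ be the subgroup of elements supported in $[d_j,1]$. Choose $\tau_j\in F$ supported in $[d_j,d_{j+2}]$ and such that $\xi_j\tau_j=\xi_{j+1}$. Then $\tau_j\in F_j$, and $\tau_j$ commutes with $F_{j+2}$.

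Let $Z_j$ be a $K(F_j,1)$ with one vertex and finite skeleta, and let $q_j$ be a cellular map inducing the inclusion $F_{j+1}\subset F_j$. The homomorphism
$$F_{j+2}\times\bZ\to F_j,\qquad (g,k)\mapsto g\tau_j^k$$
is induced by a cellular map $Z_{j+2}\times S^1\to Z_j$ extending $q_jq_{j+1}$. This gives $\theta_j$, and hence a twisted tower of CW complexes. If we take for $B$ a point and for $\sigma_j$ the vertex, the groups $G_j$ of \ref{Groups} are the $F_j$, and the elements $\tau_j$ are those just chosen.
}\end{Text}

\begin{Theorem}\label{Poly}
For every $n\geq1$ there are a locally finite CW complex $X$ of dimension $n+1$ and a proper map $X\to X$ which is weakly properly $n$-homotopic to the identity, but is not a proper $1$-homotopy equivalence.
\end{Theorem}

\begin{proof}
Let $W$ be the telescope of the tower of \ref{Thompson}, and let $X$ be its $(n+1)$-skeleton. Only finitely many cells of $X$ lie below any given height. So $X$ is locally finite, and the subcomplexes $X_c=X\cap W_c$, for integers $c\geq0$, form a basis of neighbourhoods of infinity. The twisting map is cellular, so it restricts to a proper map $f\colon X\to X$.

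$\bullet$ The map $f$ is weakly properly $n$-homotopic to the identity. By cellular approximation for pairs, the homotopy of Proposition \ref{Weak} can be chosen cellular, still sending $W_c\times I$ into $W_{c-2}$. Its restriction to the $n$-skeleton takes its values in $X$.

$\bullet$ If $f$ is a proper $1$-homotopy equivalence, then $w_jF_jw_j^{-1}\subset F_1$ for large $j$. Indeed, we now have proper homotopies $H$ and $K$ as in the proof of Lemma \ref{Fibre}, defined on the $1$-skeleton only. Put $U=X_1$ and $V=X_0$. Choose $V_1$, $V'$ and $U'$ among the subcomplexes $X_c$, imposing the conditions on $H$ and $K$ where these are defined.

Let $x\in U'$ be a vertex and let $\gamma$ be a loop in $V'$ based at the vertex $y=f(x)$. The first two steps of the proof of Lemma \ref{Fibre} use only the paths $H_x$ and $K_{f(x)}$, which are defined. Before the third step, deform $\varepsilon$ inside $V_1$, relative to its end points, to a path in the $1$-skeleton. The third step is then defined as well. So $(x,\gamma)$ is joined to $(g(y),K_y)$ in the homotopy fibre over $y$, for every such $\gamma$.

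This is all that the proof of Proposition \ref{Obstruction} uses from Lemma \ref{Fibre} when $B$ is a point. Since $n+1\geq2$, the inclusion $X_c\subset W_c$ induces an isomorphism of fundamental groups. The rest of that proof therefore applies without change.

$\bullet$ The inclusion $w_jF_jw_j^{-1}\subset F_1$ fails for every $j$. The element $w_j=\tau_0\cdots\tau_j$ sends $\xi_0$ to $\xi_{j+1}$. Choose $\gamma\in F_j$ which moves $\xi_{j+1}$. Then $w_j\gamma w_j^{-1}$ moves $\xi_0=1/4$, whereas every element of $F_1$ fixes $[0,1/2]$ pointwise.
\end{proof}

\end{document}
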